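\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ct}{c_{\mathrm{top}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Distinguished unramified representations]{On the distinguished unramified representations of a $p$-adic symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible unramified representations of a split $p$-adic group that are distinguished by a symmetric subgroup, for unramified symmetric varieties without spherical roots of type N. The Satake parameter must come from the dual group of the variety, and the adjoint $L$-factor of a certain stabilizer must be holomorphic at $1$. Previous results for this class of varieties cover parameters in general position and parameters of Arthur type. We allow every parameter.
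\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field whose residue field has odd cardinality $q$, let $G$ be a split reductive group over $F$, and let $H$ be the fixed group of an involution of $G$. A smooth representation $\pi$ of $G$ is \emph{distinguished} if $\mathrm{Hom}_H(\pi,\C)\neq0$. The irreducible unramified representations $\pi_t$ are indexed by the semisimple classes $t$ of the dual group $\hat G$, and one would like to read off from $t$ whether $\pi_t$ is distinguished. We solve this problem when $X=H\backslash G$ is unramified and has no spherical root of type N. The precise hypotheses are in Section \ref{groups}, and Table \ref{pairs} lists the pairs that occur.

Two parts of the answer are known. Sakellaridis \cite{S1,S2} attaches to each semisimple class $s$ of a subgroup $\hat G_X\subset\hat G$ a Hecke eigenfunction $\Omega_s$ on $X$ with a Satake parameter $t_s$. His results settle the problem for $s$ in general position. For special $s$, however, $\pi_{t_s}$ may be only a quotient of the representation generated by $\Omega_s$. Boisseau \cite[Theorem 1.8]{B} has recently settled the problem for $t$ of Arthur type, in terms of the dual Hamiltonian variety of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}.

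Here we treat all the remaining parameters. The dual variety is built from a graded representation $V$ of $\hat G_X$. Let $v$ be a general vector such that $s$ acts by $q^r$ on its component of degree $r$, for each $r$. Let $\g_{X,v}$ be the stabilizer of $v$ in the Lie algebra of $\hat G_X$, and put
\begin{equation}\label{Ldef}
 L(z,s)=\det\big(1-q^{-z}\Ad(s)^{-1}\,\big|\,\g_{X,v}\big)^{-1}.
\end{equation}
Our result, which is part of Theorem \ref{main} below, reads as follows.

\emph{The representation $\pi_t$ is distinguished if and only if $t$ is conjugate to $t_s$ for some $s$ such that $L(z,s)$ is holomorphic at $z=1$.}

Table \ref{poles} translates this into conditions on the eigenvalues of $s$. With $\hat G_X=\hat G$ and $V=0$, the statement has the form of the Gross--Prasad--Rallis criterion \cite[Conj.\ 2.6]{GP} for the existence of a Whittaker model.

Our proof shares its first half with \cite{B}. The comparison of $\Omega_s$ with Macdonald's function by means of Chern classes is due to Boisseau, who follows Reeder \cite{R}. The sufficiency of our condition is proved by his method. We include the arguments because his distinction theorems are stated for Arthur parameters.

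The new part is necessity. For Arthur parameters it is deduced in \cite{B} from an inclusion between two sets of exponents. We compare instead the dimensions of two zero loci in a partial flag variety. Their difference is an Euler characteristic, and we use a pole of $L(z,s)$ to construct a parabolic subgroup for which it is positive. This step is in the spirit of Schofield's description of general homomorphisms of quiver representations \cite{Sch}. For general linear groups there are also results on ramified representations, obtained by other methods. See \cite{Y} for linear periods of unitary representations, and \cite{MOS,Sh} for symplectic periods.

\section{Notation and Conventions}

\subsection{The symmetric variety}\label{groups}
Let $\fr o$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and let $K=G(\fr o)$. Let $\sigma$ be the involution and $x_0$ the base point of $X$. We write varieties and their sets of $F$-points with the same letter.

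We make the same assumptions as \cite[\S1.1.2]{B}. Thus $X$ satisfies the hypotheses of \cite[Theorems 7.2.1 and 8.0.2]{S2}, which include good reduction, a single open Borel orbit on $F$-points, and no roots of type N. Its colors are split, and the weights in the formula of \cite{S2} are those of the representation $V$ below. The consequences that we use are all recalled in this section.

Let $P$ be a minimal $\sigma$-split parabolic subgroup and $L=P\cap\sigma(P)$. Choose a Borel subgroup $B\subset P$ and a split maximal torus $T\subset B\cap L$. (Our $B$ is opposite to the one in \cite{S2}.) The group $L\cap H$ contains the derived group of $L$, and the map from $T$ onto the torus $A=L/(L\cap H)$ has connected kernel. By \cite[Lemma 2.5]{KT}, every $\sigma$-split parabolic subgroup is then $H$-conjugate to one containing $P$. The same holds inside the Levi factors of such subgroups.

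\subsection{The dual variety}
Let $\hat T\subset\hat B\subset\hat G$ be the dual groups and $W$ the Weyl group. We write $\g$ for the Lie algebra of $\hat G$, identified with its dual, and $\n$ for the nilradical of $\mathrm{Lie}(\hat B)$. The subgroup $\hat G_X$ has Lie algebra $\g_X$, maximal torus $\hat A\subset\hat T$, Borel subgroup $\hat B\cap\hat G_X$ and Weyl group $W_X$. It centralizes a principal $\fr{sl}_2$-triple $(e,h,f)$ of $\hat L$, with $e\in\n$ and $h\in\mathrm{Lie}(\hat T)$. For $s\in\hat A$ we put $t_s=s\,q^{h/2}$.

The graded representation of $\hat G_X$ is
$$
 V=S\oplus N,\qquad N=\g^f\cap\g_X^\perp .
$$
Here $S$ is symplectic and has degree $1/2$, and a vector in $N$ of $h$-weight $-k$ has degree $1+k/2$. The variety $\check M=\hat G\times^{\hat G_X}V$ is Hamiltonian \cite[\S\S3.4, 4.5]{BZSV}. The restriction of its moment map to $V$ is
$$
 \mu(v_S+v_N)=e+\mu_S(v_S)+v_N,
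$$
where $\mu_S:S\to\g_X$ is the quadratic moment map.

Since $X$ is symmetric, the weights of $V$ are multiples of roots of $\hat G_X$. Moreover, each positive root of $\hat G$ restricts on $\hat A$ to a non-negative multiple of a positive root of $\hat G_X$. If $V^+$ is the sum of the positive weight spaces of $V$, it follows that
\begin{equation}\label{positive}
 \mu(V^+)\subset\n .
\end{equation}

Up to trivial summands, $V$ is a sum of representations of the simple factors of $\g_X$. These are shown in Table \ref{pairs}. The part $N$ is found by decomposing $\g$ under $\hat G_X\times\mathrm{SL}(2)$, and the part $S$ comes from the rank one computations of \cite{S2}. Each factor is of one of two types, where $Y(r)$ means $Y$ placed in degree $r$ and $d$ is a positive integer.
\begin{itemize}
\item[I.] The representation is the adjoint representation, in degree $d$.
\item[II.] The factor is $\fr{sp}(E)$, and the representation is $\wedge^2E(d)\oplus E(r_1)\oplus E(r_2)$ with $r_1,r_2>0$.
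\end{itemize}
Our proofs use only this shape, and not the values of $d$, $r_1$ and $r_2$.

\subsection{Spherical functions}\label{spherical}
Put
$$
 c_G=\prod_{\alpha>0}\frac{1-q^{-1}\alpha^{-1}}{1-\alpha^{-1}},\qquad
 c_X=\frac{\prod_{(\chi,r)}(1-q^{-r}\chi^{-1})}{\prod_{\gamma>0}(1-\gamma^{-1})}.
$$
Here $\alpha$ and $\gamma$ are roots of $\hat G$ and $\hat G_X$, and $(\chi,r)$ runs through the weights and degrees of $V^+$. For $\varphi\in\C[\hat T]$ let
$$
 \Lambda_t(\varphi)=\sum_{w\in W}\varphi(wt)\,c_G(wt),\qquad
 \Sigma(\varphi)(s)=\sum_{w\in W_X}\varphi(t_{ws})\,c_X(ws).
$$
Both sums extend to regular functions, and $\Sigma(\varphi)$ lies in $R_X=\C[\hat A]^{W_X}$.

We regard a cocharacter $\lambda$ of $T$ as an element of $\C[\hat T]$. By Macdonald's formula, the spherical matrix coefficient of $\pi_t$ at $\varpi^\lambda$, for $\lambda$ dominant, is a fixed non-zero multiple of $\delta_B^{1/2}(\varpi^\lambda)\Lambda_t(\lambda)$. By \cite[Theorem 7.2.1]{S2} there is a Hecke eigenfunction $\Omega_s\in C^\infty(X)^K$ with parameter $t_s$ such that
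\begin{equation}\label{sak}
 \Omega_s(x_0\varpi^\lambda)=\delta_B^{1/2}(\varpi^\lambda)\,\Sigma(\lambda)(s)
\end{equation}
whenever the image of $\lambda$ in $A$ is dominant.

For a linear form $\ell$ on $R_X$ put $\Omega_\ell(x)=\ell(s\mapsto\Omega_s(x))$. By \cite[Theorem 8.0.2]{S2}, this identifies the dual of $R_X$ with $C^\infty(X)^K$. The eigenfunctions with parameter $t$ correspond to the forms on the scheme-theoretic fibre over $t$ of the finite map $\hat A/W_X\to\hat T/W$, $s\mapsto t_s$.

\subsection{Jacquet modules}\label{jacquet}
We need the following results of Kato--Takano \cite[\S\S5--6]{KT}; see also Lagier \cite{La}. Let $\epsilon$ be an $H$-invariant form on an admissible representation $\Pi$. Let $Q$ be a $\sigma$-split parabolic subgroup and $M=Q\cap\sigma(Q)$. There is a unique $(M\cap H)$-invariant form $\epsilon_Q$ on the normalized Jacquet module $\Pi_Q$ such that, for each $u\in\Pi$,
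\begin{equation}\label{asymp}
 \epsilon(\Pi(a)u)=\delta_Q^{1/2}(a)\,\epsilon_Q(\Pi_Q(a)\bar u)
\end{equation}
for all $a$ in the $\sigma$-split centre of $M$ that sufficiently contract the unipotent radical of $Q$. This construction is transitive. If $\epsilon_Q=0$ for all $Q\neq G$, then the functions $g\mapsto\epsilon(\Pi(g)u)$ on $X$ have compact support modulo the centre.

\section{Computations of stabilizers}

Fix $s\in\hat A$ and put $t=t_s$. For $a\in\Gamma=\C/\frac{2\pi i}{\log q}\Z$, let $\g_a$ and $\g_{X,a}$ be the $q^a$-eigenspaces of $\Ad(t)$. Let $V_a$ be the space of vectors in $V$ such that $s$ acts by $q^{r+a}$ on the component of degree $r$, for each $r$. We write $\hat G_0$ and $\hat G_{X,0}$ for the connected groups with Lie algebras $\g_0$ and $\g_{X,0}$.

Let $v$ be a general element of $V_0$. Its stabilizer $\g_{X,v}$ is graded, and (\ref{Ldef}) has a pole at $z=1$ exactly when
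$$
 \fr k=\ker\big(\g_{X,-1}\to V_{-1},\ \xi\mapsto\xi v\big)
$$
is non-zero.

For a real cocharacter $\eta$ of $\hat G_{X,0}$, the superscripts $>$, $\geq$ and $<$ will denote the sums of the $\eta$-weight spaces of the indicated sign. Put
$$
 D(\eta)=\dim\g_{X,-1}^{>}-\dim V_{-1}^{>}.
$$
We shall decide when $\fr k\neq0$, and in that event find $\eta$ with
\begin{equation}\label{goal}
 v\in V_0^{\geq}\qquad\text{and}\qquad D(\eta)>0.
\end{equation}
Trivial summands of $V$ play no role, and we may treat one simple factor of $\g_X$ at a time.

\subsection{Factors of type I}
Here $V_a=\g_{X,a+d}$, and $v$ is nilpotent. Complete it to an $\fr{sl}_2$-triple $(v,h_v,v^-)$ with $h_v\in\g_{X,0}$ and $v^-\in\g_{X,-d}$, as in \cite[\S2]{KL}. If $v=0$ we take the zero triple. Let $q^\nu$ be the hyperbolic part of $s$. Then
$$
 \eta=\tfrac d2\,h_v-\nu
$$
centralizes the triple, so $v\in V_0^\geq$.

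Consider the map $\g_{X,-1}\to V_{-1}$ in $\eta$-weight $c$. Up to sign it is $\ad(v)$, going from $h_v$-weight $j$ to $h_v$-weight $j+2$, where $dj/2=c-1$. If it has a kernel, then $j\geq0$, and so $c>0$. If $c>0$, then $j>-2$, and so the map is surjective. Hence $D(\eta)=\dim\fr k$, which gives (\ref{goal}) when $\fr k\neq0$.

\underline{Case Ia:} $d=1$. The orbit of $v$ is open in $\g_{X,1}$, and $\fr k$ is the annihilator of its tangent space. Thus $\fr k=0$.

\underline{Case Ib:} $d\geq2$. By Table \ref{pairs} the factor is $\fr{sl}_n$. Write $a\preceq b$ if $b-a\in d\Z_{\geq0}$, and in that case let $[a,b]=\{a,a+d,\dots,b\}$. Lift $\Ad(s)$ to $\mathrm{GL}(n,\C)$. The Jordan blocks of $v$ divide the exponents of its eigenvalues into segments $[a_i,b_i]$. As $v$ is general, these are unlinked: if the union of two of them is a segment, then one contains the other.

A non-zero map between two blocks identifies a quotient of the first with a submodule of the second. Therefore $\fr k\neq0$ if and only if
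\begin{equation}\label{poleI}
 a_j\preceq a_i-1\preceq b_j\preceq b_i-1\qquad\text{for some }i,j.
\end{equation}

\subsection{Factors of type II}
Let $\omega$ be the symplectic form. Let $E_y$ be the $q^y$-eigenspace of $s$, and put $m(y)=\dim E_y=m(-y)$. We write $v=(\theta,v_1,v_2)$, where $v_i\in E_{r_i}$ and $\theta$ is a self-adjoint operator with $\theta E_y\subset E_{y+d}$. Put
$$
 J=\C[\theta]v_1+\C[\theta]v_2 .
$$
We keep the notation for segments from Case Ib.

Fix $b$. For $y\preceq b$ let $I_y\subset E_b$ be the image of $E_y$ under the appropriate power of $\theta$, and let $\kappa(y,b)=\dim I_y$. We call $[a,b]$ \emph{occupied} if
$$
 I_a\not\subset I_{a-d}+J_b.
$$
Decompose $E/J$ into graded cyclic $\C[\theta]$-modules. Then $[a,a+kd]$ is occupied exactly when one of the generators $g$ has degree $a$ and satisfies $\theta^kg\neq0$.

The assignment $\xi\mapsto\omega(\xi\,\cdot\,,\cdot)$ identifies $\fr k$ with the space of symmetric forms $\beta$ on $E/J$ that pair degree $y$ with degree $1-y$ and make $\theta$ self-adjoint. If $\beta\neq0$, then
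$$
 \beta(\theta^kg,g')=\beta(g,\theta^kg')\neq0
$$
for some $k$ and two generators $g,g'$, possibly equal. Conversely, suppose that $\theta^kg$ and $\theta^kg'$ are non-zero and that $\deg g+\deg g'+kd=1$. Then $\beta(\theta^ig,\theta^jg')=\delta_{i+j,k}$ defines such a form. Thus $\fr k\neq0$ if and only if
\begin{equation}\label{poleII}
 [a,b]\ \text{ and }\ [1-b,1-a]\ \text{ are both occupied, for some }a\preceq b.
\end{equation}

This condition is numerical. For $r_i\preceq b$, the image of $v_i$ in $E_b$ is a general vector of $I_{r_i}$. Add these vectors to $I_y$ in increasing order of $r_i$. Each raises the dimension by one, unless the space obtained so far already contains $I_{r_i}$. Hence
$$
 \dim(I_y+J_b)=\min_{y'\in[y,b]}\big(\kappa(y',b)+\#\{i:\ y'+d\preceq r_i\preceq b\}\big).
$$
Comparing $y=a-d$ with $y=a$, we find that $[a,b]$ is occupied if and only if
\begin{equation}\label{occupied}
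 \kappa(a-d,b)+\#\{i:\ r_i\in[a,y]\}<\kappa(y,b)\qquad\text{for all }y\in[a,b].
\end{equation}

It remains to compute $\kappa$. Self-adjointness relates the map $E_y\to E_{y+d}$ only to the map $E_{-y-d}\to E_{-y}$. So $\kappa(y,b)$ is the minimum of $m$ on $[y,b]$, unless $2y\in d\Z$ and $\Re y<0<\Re b$.

In that situation let $m_-$ and $m_+$ be the minima of $m$ on the parts of $[y,b]$ with real part $\leq0$ and $\geq0$. Then $\kappa(y,b)$ is the rank of the pairing between two general nested subspaces, of dimensions $m_-$ and $m_+$, under an alternating form of maximal rank. This rank is $\min(m_-,m_+)$, except that it is one less when $m_-=m_+$ is odd.

We now assume (\ref{poleII}) and construct $\eta$. Interchanging the two segments if necessary, we may suppose that $\Re(a+b)\leq1$. Write $b=a+kd$.

Since $[1-b,1-a]$ is occupied, $E/J$ has a cyclic quotient with these degrees. Its dual under $\omega$ is a cyclic submodule $Y\subset J^\perp$ with degrees $[a-1,b-1]$. It is isotropic, because $\omega(x,\theta^jx)=0$ for all $x$ and $j$. Choose a graded decomposition $E=Y\oplus E'\oplus Y^*$, with $Y^*$ isotropic and $E'$ orthogonal to $Y\oplus Y^*$. Let $\eta$ have weights $1,0,-1$ on the three summands. As $\theta$ preserves $Y$ and $Y^\perp$, and $v_i\in Y^\perp$, we have $v\in V_0^\geq$.

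For a graded space $Z$ put $\Delta(Z)=\dim Z_{-1}-\dim Z_{d-1}$, and let $c=\#\{i:\ r_i\in[a,b]\}$. We have
$$
 \g_X^>=(Y\otimes E')\oplus\Sym^2Y,\qquad
 V^>=\big((Y\otimes E')\oplus\wedge^2Y\big)(d)\oplus Y(r_1)\oplus Y(r_2).
$$
Since $Y\otimes E=(Y\otimes E')\oplus(Y\otimes Y)\oplus(Y\otimes Y^*)$, it follows that
$$
 D(\eta)=\Delta(Y\otimes E)-c-\Delta(Y\otimes Y^*)
 +\big[\dim(\Sym^2Y)_{d-1}-\dim(\wedge^2Y)_{-1}\big].
$$
The first term telescopes to $m(b)-m(a-d)$. The number $\Delta(Y\otimes Y^*)$ is $-1$ if $d=1$ and $0$ otherwise. The bracket is non-negative: if $u_i=\theta^iu_0$ is the basis of $Y$, then $u_i\wedge u_j\mapsto u_{i+1}u_j$, for $i<j$, is injective. Therefore
\begin{equation}\label{Dbound}
 D(\eta)\geq m(b)-m(a-d)-c+\delta_{d,1}.
\end{equation}
On the other hand, (\ref{occupied}) with $y=a$ and with $y=b$ gives
\begin{equation}\label{two}
 \kappa(a-d,b)<\kappa(a,b),\qquad\kappa(a-d,b)+c<m(b).
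\end{equation}

\underline{Case IIa:} $-a\notin[a-d,b-d]$. The map $E_{a-d}\to E_a$ is then unconstrained and independent of the maps leading from $E_a$ to $E_b$. Hence
$$
 \kappa(a-d,b)=\min\big(m(a-d),\kappa(a,b)\big).
$$
By the first inequality in (\ref{two}), this equals $m(a-d)$. The second inequality and (\ref{Dbound}) give $D(\eta)>0$.

\underline{Case IIb:} $-a\in[a-d,b-d]$. Now $a+b$ is a positive integer multiple of $d$. Since $\Re(a+b)\leq1$, we get $d=1$ and $a-1=-b$. The number $\kappa(-b,b)$ is the rank of the alternating form $\omega(\theta^{k+1}\cdot,\cdot)$ on $E_{-b}$. We claim that it is at least $m(b)-1$.

If $k=0$, the form is general and the claim is clear. If $k\geq1$, the form is the pullback of $\omega(\theta^{k-1}\cdot,\cdot)$ under a general map $E_{-b}\to E_a$. The latter form has some rank $\rho\geq\kappa(a,b)$, and its pullback has rank $\min(\rho,2\lfloor m(b)/2\rfloor)$. By (\ref{two}) this minimum is not $\rho$, which proves the claim.

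The second inequality in (\ref{two}) now forces $c=0$. Since $m(a-1)=m(b)$, the bound (\ref{Dbound}) gives $D(\eta)\geq1$.

\begin{lemma}\label{hall}
If $L(z,s)$ has a pole at $z=1$, then there is a real cocharacter $\eta$ of $\hat A$ such that $\hat G_{X,0}\cdot V_0^\geq=V_0$ and $D(\eta)>0$.
\end{lemma}

\begin{proof}
We have established (\ref{goal}) for general $v$, and $\eta$ can be conjugated into $\hat A$ by $\hat G_{X,0}$. So the sets $\hat G_{X,0}\cdot V_0^\geq$ with $D(\eta)>0$ cover a dense subset of $V_0$. There are finitely many of them. Each is closed, since $V_0^\geq$ is stable under a parabolic subgroup. Hence one of them equals $V_0$.
\end{proof}

\section{Distinction Criterion}

We keep the gradings of the previous section. The group $\hat G_0$ has finitely many orbits on $\g_1$ \cite{KL}, and we denote the open one by $\g_1^\circ$.

\begin{lemma}\label{moment}
The function $L(z,s)$ is holomorphic at $z=1$ if and only if $\mu(V_0)$ meets $\g_1^\circ$.
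\end{lemma}

\begin{proof}
The set $\mu(V_0)\subset\g_1$ meets the open orbit exactly when the map
$$
 \hat G_0\times V_0\to\g_1,\qquad(g,v)\mapsto\Ad(g)\mu(v),
$$
is dominant, that is, when it is submersive at $(1,v)$ for general $v$.

The annihilator of the image of the differential of a moment map is the Lie algebra of the stabilizer. At $[1,v]\in\check M$ this is $\g_{X,v}$. The differential sends $\g_a\oplus V_a$ into $\g_{a+1}$. Hence its cokernel in degree $1$ is dual to $\g_{X,v}\cap\g_{-1}=\fr k$.
\end{proof}

From now on $\epsilon$ is evaluation at $x_0$. The next lemma is a case of \cite[Corollary 7.13]{B}, for which we give a direct proof.

\begin{lemma}\label{injective}
Let $\Pi\subset C^\infty(X)$ have finite length and be generated by a $K$-fixed vector $\Omega$. If $R\subset\Pi$ is a subrepresentation with $\epsilon_P(R_P)=0$, then $R=0$.
\end{lemma}

\begin{proof}
Suppose that $R\neq0$, so that $\epsilon(R)\neq0$. Choose a $\sigma$-split $Q\supset P$ minimal with $\epsilon_Q(R_Q)\neq0$. Then $Q\neq P$. Let $M$ be its $\sigma$-stable Levi factor, $K_M=K\cap M$, and $X_M=(M\cap H)\backslash M$. Let $R'\subset\Pi'$ be the images of $R_Q\subset\Pi_Q$ in $C^\infty(X_M)$.

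By Section \ref{jacquet}, the functions in $R'$ have compact support modulo the centre. By the Iwasawa decomposition, $\Pi'$ is generated by the $K_M$-fixed image $\Omega'$ of $\Omega$. Choose an irreducible subrepresentation $\tau\subset R'$.

Let $M^1$ be the common kernel of the $|\chi|$, where $\chi$ runs through the algebraic characters of $M$ trivial on $M\cap H$. The functions in $\tau$ have compact support on $X_M^1=(M\cap H)\backslash M^1$. Therefore
$$
 (u,u')\longmapsto\int_{X_M^1}u\,\overline{u'}
$$
is an $M^1$-invariant pairing on $\Pi'\times\tau$. It is non-zero on $\tau\times\tau$. So some translate $g\Omega'$, with $g\in M$, pairs non-trivially with $\tau$. Averaging over $gK_Mg^{-1}\subset M^1$ shows that $\tau$ is unramified.

Multiply the spherical vector of $\tau$ by the characteristic function of a translate of $X^1_M$ on which it is non-zero. The result is a non-zero element of $C_c^\infty(X_M)^{K_M}$. By Fourier inversion on $M/M^1$, it is killed by every Hecke operator that vanishes on all twists of $\tau$ by characters of $M/M^1$. These twists form a family of dimension less than $\dim A$, because $M\neq L$. But $C_c^\infty(X_M)^{K_M}$ is torsion-free over an integral quotient of the Hecke algebra of dimension $\dim A$, by \cite[\S6]{S1}. This is a contradiction.
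\end{proof}

Let $\fa_t$ be the ideal of all $\varphi\in\C[\hat T]$ such that $\Lambda_t(\varphi\psi)=0$ for every $\psi$.

\begin{lemma}\label{functional}
A non-zero eigenfunction $\Omega_\ell$ with parameter $t$ generates an irreducible representation if and only if $\ell(\Sigma(\fa_t))=0$.
\end{lemma}

\begin{proof}
The representation $\Pi$ generated by $\Omega=\Omega_\ell$ has finite length, since the Bernstein centre acts on it by a character. As $\Pi^K=\C\Omega$, it has a unique maximal proper subrepresentation $R$, and $\Pi/R=\pi_t$. The Iwasawa decomposition gives $\Pi_B=\C[\hat T]\,\bar\Omega$, where $\lambda$ acts as $\varpi^\lambda$.

Consider Casselman's non-degenerate pairing \cite[\S4]{C} between $(\pi_t)_B$ and the opposite Jacquet module of the contragredient. Both modules are generated by the images $\bar u$, $\bar u'$ of the spherical vectors. Two $T$-finite functions that agree deep in the dominant chamber are equal. Macdonald's formula therefore shows that $\langle\varphi\bar u,\bar u'\rangle$ is a fixed non-zero multiple of $\Lambda_t(\varphi)$. Thus $\fa_t$ is the annihilator of $\bar u$, and $R_B=\fa_t\bar\Omega$.

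The form $\epsilon_P$ is invariant under the derived group of $L$, so it factors through $\Pi_B$. We claim that
$$
 \epsilon_P(\varphi\,\bar\Omega)=\ell(\Sigma(\varphi)).
$$
Fix a cocharacter $\lambda$. By (\ref{sak}) and (\ref{asymp}), the identity holds for $\varphi=\lambda\lambda'$ whenever $\lambda'$ is $\sigma$-split and sufficiently dominant. Both sides are finite functions of $\lambda'$, so it also holds for $\varphi=\lambda$.

Consequently $\ell(\Sigma(\fa_t))=0$ if and only if $\epsilon_P(R_P)=0$. By Lemma \ref{injective} this means $R=0$.
\end{proof}

Let $t=t_s$ again, and let $i:\cB_X\to\cB$ be the inclusion of the flag varieties of $\hat G_{X,0}$ and $\hat G_0$ determined by $\hat B$. Let $\cE_X$ and $\cE$ be the homogeneous bundles on them with fibres
$$
 V_0/(V_0\cap V^+)\qquad\text{and}\qquad\g_1/(\g_1\cap\n).
$$
They are generated by the sections coming from $V_0$ and $\g_1$. The zero locus of a general such section is therefore empty or smooth of the expected dimension, and it represents the top Chern class. Cohomology is taken with complex coefficients. The following computation is that of \cite{R} and \cite[Proposition 5.15]{B}.

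\begin{lemma}\label{chern}
The function $\Omega_s$ generates an irreducible representation if and only if the following holds for $s$ and all its $W_X$-conjugates:
\begin{equation}\label{star}
 x\in H^*(\cB),\quad x\cdot\ct(\cE)=0\quad\Longrightarrow\quad i^*x\cdot\ct(\cE_X)=0.
\end{equation}
\end{lemma}

\begin{proof}
The forms $\Lambda_t$ and $\varphi\mapsto\Sigma(\varphi)(s)$ are sums of distributions supported at the points $wt$ and $t_{ws}$, respectively. By the Chinese remainder theorem, the condition of Lemma \ref{functional} can be tested at one point at a time. We consider the point $t=t_s$.

Let $W_0$ be the Weyl group of $\hat G_0$. Up to the index of $W_0$ in the stabilizer of $t$, the component of $\Lambda_t$ at $t$ is the value at $\zeta=0$ of
$$
 \sum_{w\in W_0}(\varphi\,c_G)(t\exp w\zeta),\qquad\zeta\in\mathrm{Lie}(\hat T).
$$
Up to a unit, $c_G(t\exp\zeta)$ is the product of the weights of $\g_1/(\g_1\cap\n)$ divided by the product of the positive roots of $\hat G_0$. Taylor expansion at $t$, followed by Borel's presentation, is a surjection $\C[\hat T]\to H^*(\cB)$, which we write as $\varphi\mapsto x$. By the localization formula, our component is
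$$
 \varphi\longmapsto\int_{\cB}x\cdot u\cdot\ct(\cE)
$$
for a unit $u$. In the same way, the component of $\Sigma(\varphi)(s)$ at $t$ is
$$
 \varphi\longmapsto\int_{\cB_X}i^*x\cdot u_X\cdot\ct(\cE_X)
$$
for a unit $u_X$. The map $i^*$ is surjective because $\hat A\subset\hat T$. Poincar\'e duality now turns the condition of Lemma \ref{functional} at $t$ into (\ref{star}).
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a symmetric variety as in Section \ref{groups}. For every $s\in\hat A$ the following are equivalent.
\begin{enumerate}
\item[(i)] The function $\Omega_s$ generates an irreducible representation.
\item[(ii)] The set $\mu(V_0)$ meets the open orbit $\g_1^\circ$.
\item[(iii)] The function $L(z,s)$ is holomorphic at $z=1$.
\end{enumerate}
An irreducible unramified representation $\pi_t$ is distinguished if and only if $t$ is conjugate to $t_s$ for some $s$ satisfying these conditions.
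\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{moment}, and they depend only on the $W_X$-orbit of $s$.

Assume (ii). By Lemma \ref{chern} it is enough to verify (\ref{star}). Take $v\in V_0$ general, so that $\mu(v)\in\g_1^\circ$. Let $Z_X\subset\cB_X$ and $Z\subset\cB$ be the zero loci of $v$ and $\mu(v)$. They represent the two top Chern classes, and $i(Z_X)\subset Z$ by (\ref{positive}). We may assume that $Z$ is not empty.

The variety $Z$ is a general fibre of the projective map
$$
 \hat G_0\times^{\hat B\cap\hat G_0}(\g_1\cap\n)\longrightarrow\g_1,
$$
whose source is a vector bundle over $\cB$. Apply the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{D} to the projective completion of this bundle. It shows that the image of $H^*(\cB)\to H^*(Z)$ is the space of monodromy invariants over $\g_1^\circ$. The monodromy factors through the finite group of components of the stabilizer of $\mu(v)$. Hence the Poincar\'e pairing of $Z$ is non-degenerate on this image.

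If $x\cdot\ct(\cE)=0$, then $x|_Z$ is orthogonal to the image, so $x|_Z=0$. Then $i^*x$ vanishes on $Z_X$, and (\ref{star}) holds. This proves (i).

Now assume that (iii) fails, and take $\eta$ from Lemma \ref{hall}. Conjugating the pair $(s,\eta)$ by $W_X$, we may assume that $\eta$ is dominant and that $|\gamma(s)|\geq1$ for every positive root $\gamma$ orthogonal to $\eta$. Then $\n\subset\g^\geq$. Each weight $\chi$ of $V_0$ is a multiple of a root and satisfies $|\chi(s)|>1$. It follows that
\begin{equation}\label{same}
 V_0\cap V^+=V_0^\geq .
\end{equation}
Let $\cP_X\subset\cP$ be the partial flag varieties of $\hat G_{X,0}$ and $\hat G_0$ defined by $\eta$. They carry homogeneous bundles with fibres $V_0/V_0^\geq$ and $\g_1/\g_1^\geq$. The zero loci $Z_X'$ and $Z'$ of general sections from $V_0$ and $\g_1$ are empty or have the dimensions
$$
 n_X=\dim\g_{X,0}^<-\dim V_0^<,\qquad n_G=\dim\g_0^<-\dim\g_1^<.
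$$
By Lemma \ref{hall}, $Z_X'$ is not empty.

We compute $n_G$ from the map $\ad(e):\g_0^<\to\g_1^<$, using $\g^f=\g_X\oplus N$. Its cokernel is isomorphic to
$$
 \g^f\cap\g_1^<=\g_{X,1}^<\oplus N_0^<.
$$
Its kernel is dual to
$$
 \g^f\cap\g_0^>=\g_{X,0}^>\oplus N_{-1}^>.
$$
Here $N_a=N\cap V_a=N\cap\g_{a+1}$, and likewise we put $S_a=S\cap V_a$. The spaces $\g_{X,0}^<$, $\g_{X,1}^<$ and $S_0^<$ are dual to $\g_{X,0}^>$, $\g_{X,-1}^>$ and $S_{-1}^>$. Therefore
$$
 n_X-n_G=\dim\g_{X,-1}^>-\dim N_{-1}^>-\dim S_{-1}^>=D(\eta)>0.
$$

Let $x\in H^*(\cB)$ be the pullback of the $n_X$-th power of an ample class on $\cP$. The zero locus of a general section of $\cE$ from $\g_1$ maps into the corresponding $Z'$, which is empty or has dimension less than $n_X$. Hence $x\cdot\ct(\cE)=0$. By (\ref{same}), the class $i^*x\cdot\ct(\cE_X)$ is the pullback from $\cP_X$ of a class whose degree is the degree of $Z_X'$. That degree is positive, and pullback to $\cB_X$ is injective. So (\ref{star}) fails, and with it (i).

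It remains to prove the last assertion. By Frobenius reciprocity, $\pi_t$ is distinguished exactly when some non-zero eigenfunction $\Omega_\ell$ with parameter $t$ generates an irreducible representation. By Lemma \ref{functional} this means $\ell(\Sigma(\fa_t))=0$.

Every $r\in R_X$ has the form $r(s)=\psi(t_s)$ with $\psi\in\C[\hat T]$, and then $r\,\Sigma(\varphi)=\Sigma(\psi\varphi)$. Thus $\Sigma(\fa_t)$ is an ideal, and the forms $\ell$ in question, together with $0$, make up a finite-dimensional $R_X$-module. If this module is non-zero, it contains an eigenvector. An eigenvector is a multiple of evaluation at a point $s$. For this point $t_s$ is conjugate to $t$ and (i) holds. The converse is immediate.
\end{proof}

\begin{rem}
Take $X=F_4\backslash E_6$, so that $\g_X=\fr{sl}_3$ and $d=4$. If no two eigenvalues of $s$ have ratio $q$, then (iii) holds. If two of them have ratio $q$, then by (\ref{poleI}) it holds exactly when the eigenvalues, up to order, are proportional to $(1,q,q^4)$ or to $(1,q^3,q^4)$.
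\end{rem}

\begin{rem}
For $t$ of Arthur type, the existence of an $s$ satisfying (ii) is the relevance condition of \cite[Proposition 3.12]{B}, and Theorem \ref{main} specializes to \cite[Theorem 1.8]{B}. We make no claim about non-symmetric varieties, for which \cite[Conjecture 1.3]{B} is also stated. For these the asymptotic map behind Lemma \ref{injective} need not be injective \cite[Remark 7.19]{B}, and (\ref{same}) can fail.
\end{rem}

\begin{table}[ht]
\caption{Irreducible symmetric pairs without roots of type N}\label{pairs}
\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{|c|c|c|c|c|c|}\hline
\text{type}&\mathrm{Lie}(G)&\mathrm{Lie}(H)&\g_X&d&r_1,\ r_2\\\hline\hline
\text{I}&\fr h\oplus\fr h&\fr h&\hat{\fr h}&1&\\
&\fr{sl}_{2n}&\fr{sp}_{2n}&\fr{sl}_n&2&\\
&\fr{so}_{2n}&\fr{so}_{2n-1}&\fr{sl}_2&n-1&\\
&\fr e_6&\fr f_4&\fr{sl}_3&4&\\\hline
\text{II}&\fr{sl}_{2n+m}&\fr s(\fr{gl}_n\oplus\fr{gl}_{n+m})&\fr{sp}_{2n}&1&\frac{m+1}2,\ \frac{m+1}2\\
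&\fr{sp}_{4n+2m}&\fr{sp}_{2n}\oplus\fr{sp}_{2n+2m}&\fr{sp}_{2n}&2&m+\frac12,\ m+\frac32\\
&\fr{so}_{4n}&\fr{gl}_{2n}&\fr{sp}_{2n}&2&\frac12,\ \frac12\\
&\fr{so}_{4n+2}&\fr{gl}_{2n+1}&\fr{sp}_{2n}&2&\frac32,\ \frac32\\
&\fr e_6&\fr{so}_{10}\oplus\fr{gl}_1&\fr{sp}_4&3&\frac52,\ \frac52\\
&\fr e_7&\fr e_6\oplus\fr{gl}_1&\fr{sp}_6&4&\frac12,\ \frac12\\
&\fr{so}_{2n+1}&\fr{so}_{2n}&\fr{sp}_2&\text{any}&\frac12,\ n-\frac12\\
&\fr f_4&\fr{so}_9&\fr{sp}_2&\text{any}&\frac52,\ \frac{11}2\\\hline
\end{array}
$$
\end{table}

\begin{table}[ht]
\caption{Reducibility of the representation generated by $\Omega_s$}\label{poles}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|}\hline
factor&it contributes a pole of $L(z,s)$ at $z=1$\\\hline\hline
I, $d=1$&never\\\hline
I, $d\geq2$&iff $a_j\preceq a_i-1\preceq b_j\preceq b_i-1$ for two of the unlinked segments\\\hline
II&iff (\ref{occupied}) holds for both $[a,b]$ and $[1-b,1-a]$, for some $a\preceq b$\\\hline
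\end{tabular}
\end{table}

\end{document}
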